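# Exact damping and phase shift of the Franz-Keldysh oscillations in a disordered wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged electroabsorption of a one-dimensional semiconductor with Gaussian white-noise disorder is calculated far above the gap. The decay exponent, amplitude and phase of the Franz-Keldysh oscillations are found in closed form, together with the first correction. The result holds for any ratio of disorder to field, any electron and hole masses, and any correlation between the potentials acting on the two carriers. The decay exponent is three times the value reported previously. Scattering near a turning point, which need not be weak, is summed exactly into a gamma function. Disorder also shifts the phase of the oscillations by $\pi/3$ times the decay exponent.

## I. Introduction

In a uniform electric field, the interband absorption of a semiconductor oscillates with photon energy above the gap [1,2]. The oscillations arise because the photoexcited electron and hole fly apart, are turned back by the field, and meet again. They have been seen in quasi-one-dimensional materials, including polydiacetylene chains [3,4] and nanotubes [5]. In Refs. [3,4] their decay was fitted with a phenomenological level broadening.

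A microscopic theory was proposed by Putnam and Raikh [6]. They noted that the mean free path $l(x)$ shrinks near a turning point, and attached a factor $\exp(-\int dx/l)$ to each leg of the classical path. For equal masses $m$, force $F$ and white noise of strength $\gamma$, they reported a damping factor $e^{-\mathcal L}$ with

$$
\mathcal L=\nu\ln\frac{\hbar\Omega}{E_0},\qquad \nu=\frac{m\gamma}{\hbar^2F},\qquad E_0=\Big(\frac{\hbar^2F^2}{m}\Big)^{1/3}. \tag{1}
$$

Here $\hbar\Omega$ is the photon energy measured from the gap.

That treatment has three limitations. First, the outgoing and returning legs are damped independently, although they pass the same impurities. Second, the logarithm is cut off by hand near the turning point, where neither the semiclassical approximation nor, for $\nu\gtrsim1$, the Born approximation applies. This leaves the amplitude and phase undetermined. Third, the electron and hole are averaged separately. All three limitations are removed in the present paper.

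We use two tools from earlier work. One is a hierarchy of equations for the moments of reflection amplitudes, in the spirit of Berezinskii [7]. The other comes from random-matrix theory. A particle confined by a hard wall and a uniform field, with white noise added, has the level statistics of the spectral edge of a $\beta$-ensemble with $\beta=2/\nu$ [8]. Ratios of characteristic polynomials in these ensembles obey closed differential equations [9,10], and we use an equation of that type.

The gamma function that emerges is also known in that setting. It appears in the level density for even $\beta$ [11] and in the pair correlation function [12]. The new result here is the optical spectrum, which is a two-particle quantity on the infinite line. Random-matrix results are used only as checks.

## II. Damping and shift of the oscillations by the disorder

As in Ref. [6], we neglect the electron-hole attraction. The carriers $a=e,h$ are described by

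$$
H_{e,h}=-\frac{\hbar^2}{2m_{e,h}}\frac{d^2}{dx^2}\pm Fx+V_{e,h}(x),\qquad
\langle V_a(x)V_b(x')\rangle=\gamma_{ab}\,\delta(x-x'), \tag{2}
$$

where the potentials are Gaussian with zero mean. This covers independent potentials, gap fluctuations ($V_h=V_e$) and electrostatic disorder ($V_h=-V_e$).

Let $\mu$ be the reduced mass and $p=(2\mu\hbar\Omega)^{1/2}$. The round-trip phases of the two carriers, and their sum, are

$$
\theta_a=\frac{2p^3}{3m_a\hbar F},\qquad \Theta=\theta_e+\theta_h=\frac{2p^3}{3\mu\hbar F}. \tag{3}
$$

In a clean wire at $\Theta\gg1$, the absorption, normalized as a joint density of states, is $A_0(1+\sin\Theta)$ with $A_0=\mu/\pi\hbar p$. Disorder enters through three numbers,

$$
\nu_a=\frac{m_a\gamma_{aa}}{\hbar^2F},\qquad
\nu_\times=\frac{m_e^2\gamma_{ee}+m_h^2\gamma_{hh}-2m_em_h\gamma_{eh}}{\hbar^2F\,(m_em_h)^{1/2}}. \tag{4}
$$

The main result is the following. As $\Theta\to\infty$, with the mass ratio and the parameters (4) fixed but arbitrary,

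$$
A(\Omega)=A_s(\Omega)+A_0\,e^{-\mathcal L}\left[\sin(\Theta+\varphi)+\nu_\times\sqrt{\frac{2}{3\pi\Theta}}\,\sin\Big(\Theta+\varphi+\frac{\pi}{4}\Big)+o\big(\Theta^{-1/2}\big)\right], \tag{5}
$$

where $A_s$ collects the non-oscillating terms and

$$
\boxed{\;e^{-\mathcal L}=\frac{\Gamma(1+\nu_e)\,\Gamma(1+\nu_h)}{(6\theta_e)^{\nu_e}\,(6\theta_h)^{\nu_h}},\qquad \varphi=\frac{\pi}{2}(\nu_e+\nu_h).\;} \tag{6}
$$

In the case considered in Ref. [6], $m_e=m_h=m$ and $\nu_e=\nu_h=\nu$. Equation (1) is then replaced by

$$
\mathcal L=3\nu\ln\frac{\hbar\Omega}{E_0}+4\nu\ln2-2\ln\Gamma(1+\nu),\qquad \varphi=\pi\nu . \tag{7}
$$

The coefficient 3 has a simple meaning. The average amplitude of a travelling wave decays at the rate $1/l=\gamma/\hbar^2v^2$, where $v$ is the velocity. Half of this rate comes from backscattering and half from the random forward-scattering phase, which also damps Friedel oscillations in wires [13]. On a retraced path the backscattering loss doubles. The random phase also doubles, so its variance quadruples. The round-trip rate is therefore $(2+4)/2l=3/l$.

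Independent legs would give $2/l$, and hence $2\nu$ in front of the logarithm. This is the value to which the four integrals in Eq. (20) of Ref. [6] add up. The final formula of that paper is smaller by another factor of two.

Equation (5) is derived below by adiabatic expansion, matched asymptotics and stationary phase. The only small parameter is $1/\Theta$. We identify the orders of the neglected terms, but do not claim mathematically rigorous bounds on the remainder.

## III. Absorption coefficient in terms of reflection amplitudes

The golden rule gives, per unit length,

$$
A=\frac1{\pi^2}\int dE\int dy\,\big\langle \mathrm{Im}\,G_e(0,y;E)\;\mathrm{Im}\,G_h(0,y;\hbar\Omega-E)\big\rangle, \tag{8}
$$

where $G_a=(E+i0-H_a)^{-1}$. Write $\mathrm{Im}\,G_e\,\mathrm{Im}\,G_h=-\frac12\mathrm{Re}(G_eG_h-G_eG_h^*)$. The second product is analytic in the upper half-plane of $E$ and integrates to zero.

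The disorder is statistically uniform, so a change of $E$ is equivalent to a common shift of all coordinates. Therefore

$$
A=-\frac{F}{\pi^2}\,\mathrm{Re}\iint_{x<y}dx\,dy\,\big\langle G_e(x,y;E_e)\,G_h(x,y;E_h)\big\rangle,\qquad E_a=\frac{p^2}{2m_a}. \tag{9}
$$

The local wave numbers are $k_{e,h}(x)=[2m_{e,h}(E_{e,h}\mp Fx)]^{1/2}/\hbar$. They coincide at $x=0$. The electron turning point lies to the right of the origin, and the hole turning point to the left.

For either carrier in its classically allowed region, set $\psi=k^{-1/2}(u+w)$ and $\psi'=ik^{1/2}(u-w)$. With $v=\hbar k/m$, the Schrödinger equation takes the exact form

$$
u'=iku+\frac{k'}{2k}w-\frac{iV}{\hbar v}(u+w),\qquad
w'=-ikw+\frac{k'}{2k}u+\frac{iV}{\hbar v}(u+w). \tag{10}
$$

For the solution that obeys the boundary condition at $+\infty$, define $r=w/u$ and $t(x,y)=u(y)/u(x)$. For the solution that obeys it at $-\infty$, define $\rho=u/w$. Thus $r(x)$ and $\rho(x)$ are the reflection amplitudes of the half-lines to the right and to the left of $x$. Dividing the product of the two solutions by their Wronskian gives, for $x<y$,

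$$
G(x,y)=\frac{[1+\rho(x)]\;t(x,y)\;[1+r(y)]}{i\hbar\sqrt{v(x)v(y)}\;[1-\rho(x)r(x)]}. \tag{11}
$$

We expand the denominators of $G_e$ and $G_h$ in geometric series. The potentials on opposite sides of $x$ are independent, so

$$
\langle G_eG_h\rangle=-\frac{\sum_{n,m\ge0}L_{nm}(x)\,T_{nm}(x,y)}{\hbar^2[v_e(x)v_e(y)v_h(x)v_h(y)]^{1/2}}, \tag{12}
$$

where

$$
L_{nm}=\big\langle\rho_e^n\rho_h^m(1+\rho_e)(1+\rho_h)\big\rangle,\qquad
T_{nm}=\big\langle r_e^n(x)\,r_h^m(x)\,t_et_h\,[1+r_e(y)][1+r_h(y)]\big\rangle .
$$

By Eq. (10), the variables $r_a,t_a$ form a Markov process as $x$ decreases. We regard white noise as the limit of a smooth potential (the Stratonovich rule). Any function $f$ of these variables then obeys

$$
-\partial_x\langle f\rangle=\Big\langle\Big[\sum_aD_a-\sum_{a,b}\frac{\gamma_{ab}}{2\hbar^2v_av_b}X_aX_b\Big]f\Big\rangle, \tag{13}
$$

where, for each carrier,

$$
D=ik(2r\partial_r+t\partial_t)-\frac{k'}{2k}\big[(1-r^2)\partial_r-rt\,\partial_t\big],\qquad
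X=(1+r)^2\partial_r+(1+r)\,t\,\partial_t .
$$

The amplitudes $\rho_a$ obey the mirror-image equation. No approximation has been made so far.

## IV. Average reflection from a turning point

Consider a single carrier with the barrier on its right, in units $\hbar=2m=F=1$. Then

$$
\psi''=(x-E+V)\psi,\qquad \langle V(x)V(x')\rangle=2\nu\,\delta(x-x'). \tag{14}
$$

The local wave number is $k=(E-x)^{1/2}$, and the local round-trip phase is $\theta=4k^3/3$. Reflection is total, so $|r|=1$. Without disorder $r\simeq-ie^{i\theta}$.

### A. The exponent

For $M_n=\langle r^n\rangle$, Eq. (13) gives

$$
\frac{dM_n}{d\theta}=inM_n+\frac1{6\theta}\Big\langle\Big\{(1-r^2)\partial_r-\nu\big[(1+r)^2\partial_r\big]^2\Big\}r^n\Big\rangle
\equiv inM_n+\frac1\theta\sum_jK_{nj}M_j . \tag{15}
$$

We have

$$
[(1+r)^2\partial_r]^2r^n=n(n-1)r^{n-2}(1+r)^4+2nr^{n-1}(1+r)^3 ,
$$

and the coefficient of $r^n$ in this expression is $6n^2$. Hence $K_{nn}=-\nu n^2$, and $K_{nj}=0$ for $|n-j|>2$. It is shown in Appendix A that, to all orders in $1/\theta$,

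$$
M_j\sim\sum_{n\ge0}C_n\,\theta^{-\nu n^2}e^{in\theta}\Big[\delta_{jn}+\frac{a_{jn}}{\theta}+\dots\Big],\qquad C_0=1. \tag{16}
$$

The first harmonic decays as $\theta^{-\nu}$, which corresponds to the rate $3/l$. Its coefficient $C_1$ is formed near the turning point, where all the moments are strongly coupled.

### B. The coefficient

Let $\psi(x;E)$ be the solution of Eq. (14) that decays at $+\infty$, known as the stochastic Airy function [14]. Define

$$
R(E_1,E_2)=\Big\langle\frac{\psi(0;E_1)}{\psi(0;E_2)}\Big\rangle,\qquad \mathrm{Im}\,E_2\to+0 .
$$

Appendix B specifies the normalization of $\psi$ and derives the exact equation

$$
(\partial_1^2+E_1)R=\nu\,\frac{(\partial_1+\partial_2)R}{E_1-E_2}, \tag{17}
$$

where $\partial_i=\partial/\partial E_i$. It also shows that at $E_1=E_2=k^2$

$$
R=1,\qquad \partial_1R=-\Big\langle\frac{\psi'}{\psi}\Big\rangle=-ik\Big[1+2\sum_{n\ge1}(-1)^nM_n\Big]. \tag{18}
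$$

The data (18) contain $C_1$. We continue them with Eq. (17) to negative $E_1$, where $R$ must decay because the point $x=0$ lies under the barrier. This condition fixes $C_1$. In what follows $E_2=k^2$ is large and $\delta=E_1-E_2<0$.

**Close energies, $|\delta|\ll k^{1/2}$.** By Eqs. (16) and (18), the solution has the form $R=\sum_ne^{in\theta}h_n(\delta)$. To leading order, $\partial_1+\partial_2$ multiplies the $n$th term by $2ink$, so that

$$
h_n''+k^2h_n=\frac{2in\nu k}{\delta}\,h_n .
$$

The initial conditions are $h_0=1$, $h_0'=-ik$, $h_1=0$ and $h_1'=2ikC_1\theta^{-\nu}$. They give

$$
h_0=e^{-ik\delta},\qquad h_1=C_1\theta^{-\nu}\,z\,e^{-z/2}\,{}_1F_1(1+\nu;2;z),\qquad z=2ik\delta . \tag{19}
$$

For $k|\delta|\gg1$, each $h_n$ is a combination of the waves $e^{\pm ik\delta}$ with power-law amplitudes. In particular,

$$
z\,e^{-z/2}\,{}_1F_1(1+\nu;2;z)\simeq\frac{z^\nu e^{z/2}}{\Gamma(1+\nu)}-\frac{(-z)^{-\nu}e^{-z/2}}{\Gamma(1-\nu)} .
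$$

At fixed $E_1$, the wave $e^{in\theta\pm ik\delta}$ oscillates in $E_2$ with frequency $(2n\mp1)k$. For $k|\delta|\gg1$ the coefficients of Eq. (17) vary slowly on the scale $1/k$, so different frequencies do not mix. Exactly two waves have frequency $k$, and their sum is

$$
R^{(1)}=e^{-ik\delta}+\frac{C_1\theta^{-\nu}e^{-i\pi\nu/2}}{\Gamma(1+\nu)}\,(2k|\delta|)^\nu\,e^{i\theta+ik\delta}. \tag{20}
$$

Each wave is separately an asymptotic solution, with corrections that are small relative to that wave. The second one can therefore be retained even when it is much smaller than the first.

**Separated energies, $|\delta|\gg1/k$.** Put $R^{(1)}=e^{i\theta/2}f$. Up to relative corrections of order $1/k|\delta|$, we may replace $\partial_2$ by $ik$. Equation (17) then becomes an ordinary differential equation in $E_1$,

$$
f''+E_1f=\nu\,\frac{f'+ikf}{E_1-k^2}. \tag{21}
$$

For $E_1=q^2\gg1$, substitute $f=q^{-1/2}e^{\mp2iq^3/3}g_\mp(q)$. The transport equation is $d\ln g_\mp/dq=\nu/(q\pm k)$. Hence

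$$
R^{(1)}=\Big(\frac kq\Big)^{1/2}e^{i\theta/2}\left[\Big(\frac{k+q}{2k}\Big)^{\nu}e^{-2iq^3/3}+B\Big(\frac{k-q}{2k}\Big)^{\nu}e^{2iq^3/3}\right], \tag{22}
$$

where the first term is normalized to match Eq. (20).

Near $E_1=0$, the right-hand side of Eq. (21) is of order $\nu/k$. It vanishes as $k\to\infty$ for any fixed $\nu$, and this is what makes strong disorder tractable. The solution that decays at negative $E_1$ is therefore

$$
f\propto\mathrm{Ai}(-E_1)\propto q^{-1/2}\big(e^{-2iq^3/3}-ie^{2iq^3/3}\big),\qquad 1\ll q\ll k ,
$$

so $B=-i$.

**Matching.** In the overlap region $1/k\ll|\delta|\ll k^{1/2}$ we have $k-q\simeq|\delta|/2k$ and $2q^3/3\simeq\theta/2+k\delta$. The second term of Eq. (22) becomes $-i(|\delta|/4k^2)^\nu e^{i\theta+ik\delta}$. Comparing with Eq. (20) and using $8k^3=6\theta$, we obtain the first harmonic of $\langle r\rangle$:

$$
\langle r\rangle_1\simeq C_1\theta^{-\nu}e^{i\theta}=-i\,\frac{\Gamma(1+\nu)}{(6\theta)^\nu}\;e^{i\theta+i\pi\nu/2}. \tag{23}
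$$

The powers of $|\delta|$ cancel, as they must. The matching also reproduces the power $\theta^{-\nu}$ found independently from Eq. (15).

## V. Calculation of the oscillating absorption

Equation (12) involves three families of averages. The *left* family consists of the moments $\langle\rho_e^n\rho_h^m\rangle$ at $x$. The *right* family consists of the moments $\langle r_e^nr_h^m\rangle$ at $y$. The right family supplies the initial values of the *middle* family $T_{nm}$, which evolves from $y$ to $x$.

By Eq. (13), each family obeys a closed linear system. Its dominant part is diagonal, with wave numbers

$$
Q_L,\;Q_R=2nk_e+2mk_h,\qquad Q_M=(2n+1)k_e+(2m+1)k_h . \tag{24}
$$

Away from the turning points, all other coefficients are smaller by a factor of order $1/\Theta$. The solutions are therefore sums of adiabatic modes $(n,m)$. Each mode consists of the component $(n,m)$ with $O(1/\Theta)$ admixtures of the others. One mode can convert into another only where their wave numbers cross, and the conversion amplitude is at most $O(\Theta^{-1/2})$.

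The hole meets no barrier on the right. Its wave number stays large there, even on the scale of the electron turning region. The right moments with $m\ge1$ thus follow those with $m=0$ adiabatically. Consequently, only the right modes $(n,0)$ emerge from the electron turning point, with the amplitudes (16).

The right mode $(0,0)$ crosses no other mode. The mode $(1,0)$ crosses only the modes $(0,m)$, and it cannot excite them because the moments $\langle r_h^m\rangle$ obey closed equations of their own. Every other right mode therefore descends from a harmonic with $n\ge2$. The same statements hold for the left family, with electron and hole interchanged.

For a given choice of modes, the phase of the integrand of Eq. (9) has derivative $Q_L-Q_M$ in $x$ and $Q_M-Q_R$ in $y$. There are three cases.

**(i) The left or the right mode is $(0,0)$.** Suppose it is the left one. Since $Q_M>0$, repeated integration by parts in $x$ reduces the term to the diagonal $x=y$. Along the diagonal the phase has derivative $-Q_R$. This vanishes only for the right mode $(0,0)$, or for a mode $(n,0)$ at the electron turning point. In both situations the phase itself is zero, so these terms belong to $A_s$.

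The regions near and beyond the turning points also contribute only to $A_s$. There one carrier is fast. Its rapid phase restricts the integral to the diagonal and then eliminates every term in which that carrier is reflected from its own barrier.

**(ii) Neither mode is $(0,0)$, and at least one descends from a higher harmonic.** By Eq. (16), such a term carries an extra factor $\Theta^{-3\nu_e}$ or $\Theta^{-3\nu_h}$, or a smaller one, relative to the product of first harmonics.

It also requires an admixture or a conversion. Indeed, at leading order the right mode $(n,0)$ excites only the middle modes $(n,0)$ and $(n-1,0)$, while the left mode $(0,m)$ selects only $(0,m)$ and $(0,m-1)$. For $n,m\ge1$, these sets intersect only when $n=m=1$.

Since $k_e/k_h$ is strictly monotonic, the stationary points are nondegenerate, and the integration gives no larger a factor than in case (iii). These terms are therefore $o(\Theta^{-1/2})$ relative to the main one.

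**(iii) The right mode is $(1,0)$ and the left mode is $(0,1)$.** The middle mode $(1,0)$ has no stationary point in $y$, and on the diagonal it enters only through admixtures. With relative accuracy $O(1/\Theta)$, only the middle mode $(0,0)$ contributes.

Applying Eq. (13) to $t_et_h$ and keeping the diagonal part, we find that this mode decays at the rate

$$
\frac1{l_M}=\frac1{l_{ee}}+\frac1{l_{hh}}+\frac1{l_{eh}},\qquad \frac1{l_{ab}}=\frac{\gamma_{ab}}{\hbar^2v_av_b}.
$$

The sum in Eq. (12) thus reduces to

$$
\langle\rho_h(x)\rangle_1\;\exp\Big[\int_x^y\Big(ik_e+ik_h-\frac1{l_M}\Big)dx'\Big]\;\langle r_e(y)\rangle_1 . \tag{25}
$$

The outer factors are given by Eq. (23), with the local round-trip phases $\theta_h(x)$ and $\theta_e(y)$.

The rapidly varying phase of Eq. (25) is $S(x)+S(y)$, where $S(x)=[\theta_e(x)+\theta_h(x)]/2$. Since $S'=k_h-k_e$, it is stationary at $x=y=0$:

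$$
S(x)+S(y)\simeq\Theta+\frac\sigma2(x^2+y^2),\qquad \sigma=\frac{(m_e+m_h)F}{\hbar p}.
$$

The Gaussian integral over $x<y$ equals $i\pi/\sigma$, and $\hbar^2v_ev_h\sigma=\hbar pF/\mu$. Substituting into Eq. (9), we find

$$
A_{\rm osc}=-\frac F{\pi^2}\,\mathrm{Re}\Big[-(-i)^2\,e^{-\mathcal L+i(\Theta+\varphi)}\,\frac{i\pi\mu}{\hbar pF}\Big]=A_0\,e^{-\mathcal L}\sin(\Theta+\varphi), \tag{26}
$$

with $\mathcal L$ and $\varphi$ given by Eq. (6).

To obtain the first correction, we expand the slowly varying factors of Eq. (25) about the origin:

$$
1+\frac{3y}{l_{ee}}-\frac{3x}{l_{hh}}-\frac{y-x}{l_M}=1+\Lambda\,(y-x)+\text{const}\cdot(x+y),\qquad
\Lambda=\frac1{2l_{ee}}+\frac1{2l_{hh}}-\frac1{l_{eh}} .
$$

Terms odd under $(x,y)\to(-y,-x)$ integrate to zero. These include the term in $x+y$, the linear variation of the velocities, and the cubic term of the phase. The Gaussian average of $y-x$ over $x<y$ is $2e^{i\pi/4}/\sqrt{\pi\sigma}$. The complex amplitude in Eq. (26) is therefore multiplied by

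$$
1+\frac{2\Lambda\,e^{i\pi/4}}{\sqrt{\pi\sigma}}+O(\Theta^{-1})=1+\nu_\times e^{i\pi/4}\sqrt{\frac2{3\pi\Theta}}+O(\Theta^{-1}). \tag{27}
$$

This completes the derivation of Eq. (5). Independent checks are given in Appendix C.

## VI. Concluding remarks

The difference from Eq. (1) is large even for moderate disorder. For equal masses, $\nu=1/4$ and $\hbar\Omega=5E_0$, Eq. (1) gives a damping factor of $0.67$. Equation (7) gives $0.12$, together with a phase shift of $45^\circ$.

The relative amplitude of the oscillations falls off as $\Omega^{-\eta}$ with $\eta=\frac32(\nu_e+\nu_h)$. Equation (6) therefore implies

$$
\varphi=\frac{\pi}{3}\,\eta , \tag{28}
$$

with both sides proportional to $1/F$. This relation contains no material parameter. It distinguishes static short-range disorder from a constant level broadening, which gives $\mathcal L\propto\Omega^{1/2}/F$ and no limiting phase shift.

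Equation (5) also shows how accurate it is to average the electron and hole separately, as was done in Ref. [6]. The cross-correlation $\gamma_{eh}$ drops out of the exponent, the amplitude and the phase. It first enters at relative order $\Theta^{-1/2}$, and the entire correction of that order vanishes when $m_eV_e=m_hV_h$.

For $\nu_a>1$ the states of carrier $a$ are localized, with power-law tails [15]. Equation (6) has no singularity at $\nu_a=1$, so the oscillations of the average spectrum persist through this transition.

The result is restricted to one dimension, white-noise disorder, noninteracting carriers and energies well above the gap. Excitonic effects and higher dimensions are not treated here.

## Appendix A: Expansion of the moments

Fix $n$ and consider

$$
Y_n=\sum_{s=0}^N\theta^{-s}\sum_j\ell^{(s)}_jM_j,\qquad \ell^{(0)}_j=\delta_{jn}.
$$

We require $dY_n/d\theta=(in-\nu n^2/\theta)Y_n$ order by order in $1/\theta$. By Eq. (15), this means

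$$
i(j-n)\,\ell_j^{(s+1)}=-\sum_{j'}\ell^{(s)}_{j'}K_{j'j}-(\nu n^2-s)\,\ell_j^{(s)} .
$$

For $j\ne n$ this determines $\ell_j^{(s+1)}$. For $j=n$ it reads $s\,\ell_n^{(s)}=\sum_{j'\ne n}\ell^{(s)}_{j'}K_{j'n}$, which holds identically at $s=0$ and determines $\ell_n^{(s)}$ for $s\ge1$.

Since $K$ is banded, each $\ell^{(s)}$ has finitely many nonzero entries. Since $|M_j|\le1$, truncation at $s=N$ leaves a residual $O(\theta^{-N-1})$ in the equation for $Y_n$.

For $N>\nu n^2$, the derivative of $\theta^{\nu n^2}e^{-in\theta}Y_n$ is then integrable at infinity. Hence

$$
Y_n=C_n\theta^{-\nu n^2}e^{in\theta}+O(\theta^{-N}),
$$

with $C_n$ independent of $N$. Finally, $Y_n-M_n$ is a finite combination of moments with coefficients $O(1/\theta)$. Solving for the moments by iteration gives Eq. (16).

## Appendix B: Equation for the average ratio of wave functions

Let $V$ first be smooth and vanish for $x\ge L$, and set $\psi=\mathrm{Ai}(x-E)$ there. We take the white-noise limit and then $L\to\infty$. The ratio of solutions at two energies has a limit, because distant disorder enters its logarithm with the square-integrable weight $x^{-3/2}$.

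Denote $\partial_E$ by a dot. The function $\chi=\dot\psi+\psi'$ vanishes for $x\ge L$ and satisfies

$$
\chi''=(x-E+V)\chi+V'\psi .
$$

Let $s$ and $c$ solve Eq. (14) with $s(0)=c'(0)=0$ and $s'(0)=c(0)=1$. Green's identity gives $\chi(0)=\int_0^L sV'\psi\,dy$ and $\chi'(0)=-\int_0^L cV'\psi\,dy$. After integration by parts, the terms containing $V(0)$ cancel, and we obtain

$$
\dot\psi(0)=-\psi'(0)-\int_0^LV\,(s\psi)'\,dy,\qquad
\dot\psi'(0)=E\psi(0)+\int_0^LV\,(c\psi)'\,dy . \tag{B1}
$$

Let subscripts 1 and 2 refer to $E_1$ and $E_2$. We write Eq. (B1) at $E_1$, divide by $\psi_2(0)$, and average with the Gaussian identity $\langle V(y)Z\rangle=2\nu\langle\delta Z/\delta V(y)\rangle$.

For $f=s$ or $c$, the variational derivatives at coinciding points are

$$
\frac{\delta f'(y)}{\delta V(y)}=\frac{f(y)}2,\qquad \frac{\delta\psi'(y)}{\delta V(y)}=-\frac{\psi(y)}2,
$$

while those of $f(y)$ and $\psi(y)$ vanish. The variation of $(f\psi)'$ is therefore zero. Only the denominator contributes, through $\delta\psi_2(0)/\delta V(y)=s_2(y)\psi_2(y)$:

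$$
\Big\langle\frac1{\psi_2(0)}\int_0^LVP_1'\,dy\Big\rangle=-2\nu\Big\langle\frac1{\psi_2(0)^2}\int_0^LP_1'P_2\,dy\Big\rangle, \tag{B2}
$$

where $P_1=f_1\psi_1$ and $P_2=s_2\psi_2$.

The last integrand is a total derivative. For any two solutions at $E_1$ and $E_2$, the Wronskian $W(g_1,g_2)=g_1g_2'-g_1'g_2$ satisfies $W'=(E_1-E_2)g_1g_2$. It follows that

$$
2P_1'P_2=\frac d{dy}\Big[P_1P_2-\frac{W(f_1,s_2)\,W(\psi_1,\psi_2)}{E_1-E_2}\Big]. \tag{B3}
$$

At $y=L$, each $P_i$ is a product of a growing and a decaying solution and is $O(L^{-1/2})$. The product of Wronskians equals $P_1P_2$ times two differences of logarithmic derivatives, each $O(L^{-1/2})$. The upper limit therefore drops out as $L\to\infty$. At $y=0$ we have $P_2=0$, $W(s_1,s_2)=0$ and $W(c_1,s_2)=1$.

The two averaged equations (B1) now read

$$
\partial_1R=-\Big\langle\frac{\psi_1'}{\psi_2}\Big\rangle,\qquad
\partial_1\Big\langle\frac{\psi_1'}{\psi_2}\Big\rangle=E_1R+\frac\nu{E_1-E_2}\Big\langle\Big(\frac{\psi_1}{\psi_2}\Big)'\Big\rangle, \tag{B4}
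$$

with all functions evaluated at $x=0$. By statistical uniformity, $\langle\psi_1(x)/\psi_2(x)\rangle=R(E_1-x,E_2-x)$. The last average in Eq. (B4) thus equals $-(\partial_1+\partial_2)R$, and Eq. (17) follows. The first of Eqs. (B4), combined with $\psi'/\psi=ik(1-r)/(1+r)$, gives Eq. (18).

## Appendix C: Independent checks

**Finite disorder strength.** Place a hard wall at $x=0$ in Eq. (14). By the oscillation theorem and statistical uniformity, the mean level density equals the mean density of nodes of $\psi$ at the wall, which is $\pi^{-1}\mathrm{Im}\langle\psi'/\psi\rangle$. Equations (18) and (23) predict that its first harmonic is

$$
-\frac{2k}\pi\,\frac{\Gamma(1+\nu)}{(8k^3)^\nu}\,\sin\Big(\theta+\frac{\pi\nu}2\Big). \tag{C1}
$$

For $\nu=2$, $1$ and $\frac12$, this density is the edge density of the Gaussian orthogonal, unitary and symplectic ensemble, respectively [8,16]. Define

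$$
\mathcal K(E)=\mathrm{Ai}'(-E)^2+E\,\mathrm{Ai}(-E)^2,\qquad I(E)=\int_E^\infty\mathrm{Ai}(-u)\,du,\qquad \tilde E=2^{2/3}E .
$$

Expanding the Airy functions at large $E=k^2$ gives the last column of the table.

| $\nu$ | Exact density | First harmonic |
|---|---|---|
| $2$ | $\mathcal K(E)+\frac12\mathrm{Ai}(-E)\,I(E)$ | $\sin\theta/(16\pi k^5)$ |
| $1$ | $\mathcal K(E)$ | $-\cos\theta/(4\pi k^2)$ |
| $\frac12$ | $2^{-1/3}\{\mathcal K(\tilde E)-\frac12\mathrm{Ai}(-\tilde E)[1-I(\tilde E)]\}$ | $-\sin(\theta+\frac\pi4)/\sqrt{8\pi k}$ |

All three agree with Eq. (C1) in exponent, amplitude and phase.

**First order in the disorder.** The two-particle calculation can be tested in the time domain. Write

$$
A=\frac1{\pi\hbar}\,\mathrm{Re}\int_0^\infty d\tau\,e^{i\Omega\tau}P(\tau),
$$

where $P$ is the average of $\mathrm{Tr}\,e^{-iH_e\tau/\hbar}e^{-iH_h\tau/\hbar}$ per unit length. In a clean wire $P_0\propto\tau^{-1/2}\exp(-iF^2\tau^3/24\mu\hbar)$, and the oscillations come from the stationary point $\tau=2p/F$.

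To first order in $\gamma_{ee}$, we have $P=P_0(1-J)$. Here $J$ is the average of

$$
\frac{\gamma_{ee}}{2\hbar^2}\iint d\tau_1d\tau_2\;\delta\big(x_e(\tau_1)-x_e(\tau_2)\big)
$$

in the clean path integral, which is Gaussian. Put $\tau_1-\tau_2=s\tau>0$ and $\alpha=\mu/m_e$. The argument of the delta function has mean $Fs\tau(\tau-\tau_1-\tau_2)/2m_e$ and variance $i\hbar s\tau(1-\alpha s)/m_e$. Integration over $\tau_1+\tau_2$ gives

$$
J=\nu_e\int_0^1\frac{ds}s\;\mathrm{erf}\sqrt{Z\,g(s)},\qquad g(s)=\frac{s(1-s)^2}{1-\alpha s},\qquad Z=-\frac{iF^2\tau^3}{8m_e\hbar}. \tag{C2}
$$

At the stationary point $Z=-3i\theta_e/2$. The ends $s\to0$ and $s\to1$ of the integral then yield

$$
J=\nu_e\Big[\ln6\theta_e-\frac{i\pi}2+\gamma_E-e^{i\pi/4}\sqrt{\frac{m_e}{m_h}}\sqrt{\frac2{3\pi\Theta}}+O(\Theta^{-1})\Big], \tag{C3}
$$

where $\gamma_E$ is Euler's constant. Since $\Gamma(1+\nu)\simeq1-\gamma_E\nu$, this agrees term by term with Eqs. (6) and (27).

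Equation (C2) also tests the mode analysis of Sec. V. For equal masses, the interior maximum $g=5\sqrt5-11$ produces a satellite of relative size $O(1/\Theta)$ with phase

$$
\Big(1-\frac32g\Big)^{-1/2}\Theta=\Big(\frac12+\frac3{2\sqrt5}\Big)\Theta .
$$

The same order of magnitude and the same phase follow from case (ii), with right mode $(2,0)$, middle mode $(0,0)$ and left mode $(0,1)$. That term is stationary at $x=0$ and $k_h(y)=3k_e(y)$.
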